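# Reconstructing curves from fragments: the exact minimax error and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random curve is observed on an interval and must be reconstructed elsewhere. The training sample consists of $n$ curves, each measured with noise at $m$ points of a subinterval. Possibly no curve is complete, so the covariance need not be identifiable. We determine the smallest reconstruction error that can be guaranteed: it is the length of a shortest path through the Hilbert spaces of overlapping fragments. We construct an estimator that attains this limit without identifiability or spectral assumptions. Under the eigenvalue decay $k^{-a}$ used by Kneip and Liebl, we prove that the minimax rate for learning their optimal reconstruction is $\min(n,m)^{-(a-1)/a}$. The same rate holds for fragments, with any fixed number of windows, in the identified case and in regular unidentified cases.

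## 1. Previous results and what is new

Kneip and Liebl (*Ann. Statist.* 2020, henceforth KL) showed that the best linear reconstruction of $X(u)$ from $X|_O$ is the projection $\mathcal LX(u)$ of $X(u)$ onto the closed span of $X|_O$. They left two questions open.

**How fast can it be learned?** Suppose some training curves are complete and the eigenvalues decay like $k^{-a}$. For every choice of truncation, the squared-error bound in KL's Theorem 4.2 is at least of order
$$m^{-(a-1)/(a+1)}+n^{-(a-1)/(2a+4)}.$$
They give no lower bound.

Kraus and Stefanucci (2020) proved asymptotic optimality of ridge reconstruction. Ofner and Hörmann obtained rates in factor models. For noiseless, continuously observed predictors, sharp rates are known in spectral regression (for example Fischer and Steinwart 2020). Zhou, Yao and Zhang (2023) treat discrete noisy predictors, but assume eigenvalue gaps and a square-integrable slope, which reconstruction generally lacks.

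**What is optimal when no curve is complete?** This is the situation in KL's own data. They propose an iteration, without an optimality or estimation theory.

Later work restores identifiability through Markov, analyticity, rank or predictability assumptions (Delaigle and Hall 2016; Descary and Panaretos 2019; Delaigle, Hall, Huang and Kneip 2021; Lin, Wang and Zhong 2021). The most general result I know is by Waghmare and Panaretos (*Ann. Statist.* 2022). For finitely many windows, they describe all covariance completions, characterize uniqueness, and estimate a canonical completion. Their rate exponent, for kernel estimation, decreases geometrically with the number of windows.

**This paper proves:**

1. the exact minimax error and the unique minimax reconstruction from fragments (Theorem 1);
2. that both can be learned from discrete noisy data, which also gives shortest valid prediction intervals (Theorem 2);
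3. finite-sample bounds without eigenvalue gaps, and matching lower bounds (Theorems 3 and 4).

The main new tool is a second-order stability inequality for shortest paths (Lemma 2). Attributions and comparisons are from memory.

## 2. Setting and results

### The model

Let $X$ be a centred process on $[0,1]$ with covariance $\gamma$. Write $\|Z\|^2=EZ^2$. Let $H(I)$ be the closed span of $\{X(t):t\in I\}$, and put $H=H([0,1])$.

The training data are i.i.d. over $i\le n$:
$$Y_{il}=X_i(U_{il})+\varepsilon_{il},\qquad l\le m.$$
Given a random interval $O_i$, the points $U_{il}\in O_i$ are i.i.d. with density at least $c_0>0$ on $O_i$. Curves, designs and errors are independent. A new independent curve $X$ is measured in the same way on a fixed interval $O$, and we predict $X(u)$. Put $N=\min(n,m)\ge2$. We assume:

- **(H1)** $\|X(t)\|\le L$ and $\|X(s)-X(t)\|\le L|s-t|$.
- **(H2)** The sub-Gaussian norm satisfies $\|Z\|_{\psi_2}\le\kappa\|Z\|$ for $Z\in H$. The errors are i.i.d. and centred, with variance $\sigma^2\ge0$ and $\psi_2$-norm at most $\kappa$.

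### Completions

A nondegenerate closed interval $W$ is *observable* if $P(O_1\supset W)>0$. We assume that $O$ is observable and that the relative interiors of observable intervals cover $[0,1]$.

Let $\mathcal C$ be the set of covariance kernels that equal $\gamma$ on $W\times W$ for every observable $W$. We call these *completions* and write $\|\cdot\|_{\gamma'}$ for the norm under a completion $\gamma'$. For observable $W$, the Hilbert space $H(W)$ is the same under all completions.

All Gaussian completions generate the same law for the data. Indeed, completions are continuous, and almost surely every rational interval inside $O_i$ is observable.

A *cover* $\mathcal W$ is a finite family of observable intervals, called *windows*, such that none contains another, one contains $O$, and their relative interiors cover $[0,1]$. The windows are linearly ordered. Neighbours overlap in nondegenerate intervals, and the windows containing any given point are consecutive.

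Let $\mathcal C_{\mathcal W}\supset\mathcal C$ be the set of covariances that equal $\gamma$ on each window. The design is *serrated* with cover $\mathcal W$ if almost every fragment lies in a window. In that case $\mathcal C=\mathcal C_{\mathcal W}$. KL's estimation theory concerns the case $\mathcal W=\{[0,1]\}$.

### Paths

Choose consecutive windows $W_1,\dots,W_J$, running in either direction, with $O\subset W_1$ and $u\in W_J$. Put
$$I_0=O,\qquad I_j=W_j\cap W_{j+1}\quad(1\le j<J),\qquad I_J=\{u\}.$$
A *path* is a sequence $Z_j\in H(I_j)$ with $Z_J=X(u)$. Define
$$\boxed{\;V_{\mathcal W}=\min_{\text{paths}}\ \sum_{j=1}^J\|Z_j-Z_{j-1}\|,\qquad V=\inf_{\mathcal W}V_{\mathcal W}.\;}$$
Each leg lies within one window, so these quantities are identifiable. We write $(Z_j^*)$ for a shortest path.

The *sequential path* $(Z_j^\circ)$ is obtained by successively projecting $Z_{j+1}^\circ$ onto $H(I_j)$. Its endpoint $Z_0^\circ$ is the population output of KL's iteration. For $J=1$, both endpoints equal $\mathcal LX(u)$.

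### Main theorems

**Theorem 1 (the exact limit).** Assume only that $\gamma$ is continuous. There exist $Z^*\in H(O)$ and $\gamma^\dagger\in\mathcal C$ with the following properties.

1. $\|X(u)-Z^*\|_{\gamma'}\le V$ for every $\gamma'\in\mathcal C$.
2. If the curves are Gaussian with covariance $\gamma^\dagger$, then every predictor $\hat X$ satisfies
$$E(X(u)-\hat X)^2=V^2+E(\hat X-Z^*)^2.$$
This includes nonlinear predictors that see $X|_O$ without noise and have unlimited training data.
3. If $\mathcal LX(u)$ is the same for all completions, then it equals $Z^*$.

For each cover, the same statements hold with $\mathcal C_{\mathcal W}$, $V_{\mathcal W}$ and $Z_0^*$.

Thus $V^2$ is the minimax risk and $Z^*$ is the unique minimax reconstruction.

**Theorem 2 (the limit is attained).** Under (H1) and (H2), there are statistics $\hat X,\hat V$ such that, as $N\to\infty$,
$$E(\hat X-Z^*)^2\to0,\qquad \hat V\to V\ \text{ in probability}.$$
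Their construction depends on the law of $O_1$ and the model constants, but not on $\gamma$.

For Gaussian curves with $V>0$, the interval $\hat X\pm z_{1-\alpha/2}\hat V$ has asymptotic coverage at least $1-\alpha$ under every completion. No interval with a smaller limiting length has this property.

For rates, fix a cover. Let $\lambda_{j1}\ge\lambda_{j2}\ge\cdots$ be the positive eigenvalues of the covariance operator on $I_j$. The standardized principal scores form an orthonormal basis of $H(I_j)$. Let $z_{jk}$ be the coordinates of $Z_j$ in this basis, and set
$$A_j(Z_j)=\sum_k\frac{z_{jk}^2}{1+N\lambda_{jk}},\qquad d=1+\max_{j<J}\#\{k:\lambda_{jk}>1/N\},$$
$$\delta=\sum_{j=0}^{J-1}A_j(Z_j)+\frac dn+\frac{\log^2N}{N}.$$
Write $\delta^\circ$ and $\delta^*$ for the values on the sequential and shortest paths. Both always tend to zero, by dominated convergence and summability of the eigenvalues.

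Call a shortest path *$\eta$-regular* if each leg has length at least $\eta$ and $\operatorname{dist}(X(u),H(I_{J-1}))\ge\eta$.

**Theorem 3 (finite-sample bounds).** Under (H1) and (H2), the estimators $\hat X^\circ,\hat X^*$ of Section 5 satisfy the following.

- (a) $E(\hat X^\circ-Z_0^\circ)^2\le C\delta^\circ$.
- (b) Both $E(X(u)-\hat X^*)^2-V_{\mathcal W}^2$ and $E(\hat X^*-Z_0^*)^2$ are at most $C(\sqrt{\delta^*}+N^{-1/4})$.
- (c) If the shortest path is $\eta$-regular, both quantities in (b) are at most $C_\eta\delta^*$.

The constants depend only on $L,\kappa,c_0$, the threshold $\tau$ below, $O$, the cover, and the probabilities $P(O_1\supset W_j)$.

Say that a path satisfies $(S_a)$ if
$$\lambda_{jk}\le Dk^{-a},\qquad z_{jk}^2\le D\lambda_{jk}\qquad(j<J,\ k\ge1).$$

**Theorem 4 (the sharp rate).** If $(S_a)$ holds with $a>1$, then $\delta\le CN^{-(a-1)/a}$.

Conversely, let $a>3$. Suppose the design is serrated, $I_0,\dots,I_J$ are disjoint, the errors are Gaussian with $\sigma>0$, and the new curve's design density is bounded. For sufficiently large $L,\kappa,D$ and sufficiently small $\eta$,
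$$\inf_{\hat X}\sup_{\mathcal P^\circ}E(\hat X-\mathcal LX(u))^2\ \asymp\ \inf_{\hat X}\sup_{\mathcal P^*}\big\{E(X(u)-\hat X)^2-V^2\big\}\ \asymp\ \min(n,m)^{-(a-1)/a}.$$
Both classes consist of Gaussian laws satisfying (H1).

- In $\mathcal P^\circ$, all completions have the same $\mathcal LX(u)$, and the sequential path satisfies $(S_a)$.
- In $\mathcal P^*$, some $\eta$-regular shortest path satisfies $(S_a)$.

**Corollary 5.** Assume (H1), (H2), and KL's conditions A6–A7 with exponent $a$ on $I_0,\dots,I_{J-1}$. Suppose $\gamma$ is the canonical completion for the cover. This is automatic if $\mathcal C_{\mathcal W}=\{\gamma\}$, in particular if $\mathcal W=\{[0,1]\}$. Then
$$E(\hat X^\circ-\mathcal LX(u))^2\le C\min(n,m)^{-(a-1)/a}.$$

So in the identified case fragments give the same rate as complete curves. The estimator does not use $a$. For $a=6$, the exponent of $n$ improves from KL's $5/16$ to the optimal $5/6$.

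## 3. The geometry of fragments

If Hilbert spaces $A,B$ contain isometric copies of a Hilbert space $S$, *gluing along $S$* means forming
$$S\oplus(A\ominus S)\oplus(B\ominus S).$$
This space contains both $A$ and $B$ isometrically.

Gluing is the classical construction behind positive-definite completion (Dym and Gohberg 1981; Grone, Johnson, Sá and Wolkowicz 1984). I also recall a variational description of the extreme values of a missing entry in Waghmare and Panaretos's *The positive-definite completion problem*, which is related to the duality below. Least favourable covariances are a classical idea in robust filtering (Kassam and Poor 1985).

A *chain* consists of Hilbert spaces $\mathcal H_1,\dots,\mathcal H_J$, a vector $x\in\mathcal H_J$, a closed subspace $S_0\subset\mathcal H_1$, and closed subspaces $S_j$ shared by $\mathcal H_j$ and $\mathcal H_{j+1}$ **on which their norms agree**. A path has $z_j\in S_j$ for $j<J$ and $z_J=x$. Its length is
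$$\Lambda(z)=\sum_j\|z_j-z_{j-1}\|_{\mathcal H_j}.$$
This function is convex and continuous, and $\|z_j\|\le\|x\|+\Lambda(z)$. It therefore attains its minimum, which we call $v$.

**Lemma 1 (unfolding).** The spaces $\mathcal H_j$ embed isometrically in one Hilbert space, consistently on the $S_j$, in such a way that some unit vector $e$ satisfies
$$e\perp S_0,\qquad\langle e,x\rangle=v.$$
In this space every leg of a shortest path is a nonnegative multiple of $e$, and $x-z_0=ve$.

*Proof.* Give $\bigoplus_j\mathcal H_j$ the norm $\sum_j\|w_j\|$. Then $v$ is the distance from $(0,\dots,0,x)$ to the subspace
$$\{(y_j-y_{j-1})_{j=1}^J:\ y_j\in S_j\ (j<J),\ y_J=0\}.$$
By Hahn–Banach there are $e_j\in\mathcal H_j$ with $\|e_j\|\le1$ and
$$e_1\perp S_0,\qquad \langle e_j,y\rangle=\langle e_{j+1},y\rangle\quad(y\in S_j),\qquad\langle e_J,x\rangle=v.$$
Add one orthogonal dimension to each $\mathcal H_j$ and use it to make $e_j$ a unit vector. The displayed identities persist.

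The map $y+ce_j\mapsto y+ce_{j+1}$ is now an isometry from $S_j+\mathbb Re_j$ onto $S_j+\mathbb Re_{j+1}$. Glue successively along these spaces. All the $e_j$ become a single vector $e$.

Every path then satisfies
$$\sum_j\langle e,z_j-z_{j-1}\rangle=v.\tag{1}$$
For a path of length $v$, equality must hold in the Cauchy–Schwarz inequality on each leg. ∎

### Proof of Theorem 1

*A fixed cover.* Path lengths are the same under every $\gamma'\in\mathcal C_{\mathcal W}$. The triangle inequality therefore gives statement 1.

Apply Lemma 1 with $\mathcal H_j=H(W_j)$, $S_j=H(I_j)$ and $x=X(u)$. Glue on the remaining windows one at a time along their overlaps. Since the windows containing $t$ are consecutive, all copies of $X(t)$ are identified. Their Gram kernel $\gamma^\dagger$ belongs to $\mathcal C_{\mathcal W}$, and under it
$$X(u)-Z_0^*=V_{\mathcal W}\,e\ \perp\ H(O).$$
For Gaussian curves, this residual is independent of $X|_O$ and all the data. This proves statement 2. It also shows that $Z_0^*$ is KL's reconstruction under $\gamma^\dagger$, which proves statement 3.

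*A general design.* Start with any cover, add the first $k$ observable rational intervals, and discard nonmaximal intervals. Call the result $\mathcal W_k$, with associated $\mathcal C_k$, $V_k$, $\gamma_k^\dagger$ and endpoint $Z^{(k)}$.

The sets $\mathcal C_k$ decrease, and by continuity their intersection is $\mathcal C$. By the first part,
$$V_k=\max_{\gamma'\in\mathcal C_k}\operatorname{dist}_{\gamma'}(X(u),H(O)).$$
Hence $V_k$ decreases to some $V_\infty\ge V$.

The kernels in $\mathcal C_1$ are uniformly bounded and equicontinuous, because sufficiently close points share a window. A subsequence of $\gamma_k^\dagger$ therefore converges to some $\gamma^\dagger\in\mathcal C$. Passing to the limit for finite linear combinations of values on $O$ gives
$$\operatorname{dist}_{\gamma^\dagger}(X(u),H(O))\ge V_\infty.$$
This distance is also at most $V_{\mathcal W}$ for every cover. So it equals $V$, and $V_k\downarrow V$.

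Let $Z^*$ be the projection of $X(u)$ onto $H(O)$ under $\gamma^\dagger$. Statements 2 and 3 follow as before. Finally,
$$V^2+\|Z^{(k)}-Z^*\|^2=\|X(u)-Z^{(k)}\|_{\gamma^\dagger}^2\le V_k^2.$$
Thus $Z^{(k)}\to Z^*$, and statement 1 passes to the limit. ∎

### Comparison with the Kneip–Liebl iteration

The *canonical completion* is obtained by gluing the spaces $H(W)$ along their overlaps only. Under it, $Z_{k+1}^\circ-Z_k^\circ\perp H(I_j)$ whenever $j\le k$. Summing over $k\ge j$ gives
$$Z_j^\circ=\text{the projection of }X(u)\text{ onto }H(I_j)\text{ under the canonical completion}.\tag{2}$$
By (2) and Theorem 1, $\|Z_0^\circ-Z_0^*\|\le V_{\mathcal W}$. The worst-case risk of the iteration is therefore at most $4V_{\mathcal W}^2$.

The factor 4 is sharp. Take disjoint $I_j$, independent standard normals $\xi_1,\xi_2$, and
$$X(t)=\xi_1\cos\vartheta(t)+\xi_2\sin\vartheta(t),$$
where $\vartheta$ is smooth and equals $j\omega$ on $I_j$. Then $Z_0^\circ=(\cos\omega)^J\xi_1$.

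- If $J\omega\le\pi/2$, the perpendicular from $X(u)$ to $\mathbb R\xi_1$ crosses all the lines $H(I_j)$ in order. Thus $Z_0^*=\cos(J\omega)\xi_1$ and $V_{\mathcal W}=\sin(J\omega)$.
- If $\omega=\pi/J$ and $J\to\infty$, the risk of $Z_0^\circ$ under the canonical completion tends to $0$. Its actual risk tends to $4$, although $V_{\mathcal W}\le1$.

## 4. Second-order stability of shortest paths

A relative error $\epsilon$ in the norms obviously costs at most $O(\epsilon)$ in length. The next lemma shows that it costs only $O(\epsilon^2)$. For $J=1$ this is, up to its constant, the Kantorovich inequality for projection with a wrong inner product (Cleveland 1971).

**Lemma 2.** Consider two chains with the same vector spaces and the same $x$. Suppose that on every $\mathcal H_j$ their norms satisfy
$$\big|\,(\|w\|')^2-\|w\|^2\big|\le\epsilon\|w\|^2,\qquad\epsilon\le\tfrac12.$$
If $z'$ is a shortest path for the primed norms, then
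$$\Lambda(z')\le(1+500J^2\epsilon^2)\,v.$$

*Proof.* Unfold the unprimed chain, and let $z$ be a shortest path for it.

On $\mathcal H_j$ put $g_j(w)=\|w\|'-\|w\|$. Write $(\|w\|')^2=\langle w,Bw\rangle$ with $\|B-I\|\le\epsilon$. At a unit vector $w$, the gradient of $g_j$ is $Bw/\|w\|'-w$, whose norm is at most $2\epsilon/\sqrt{1-\epsilon}\le3\epsilon$.

Extend $g_j$ to the unfolded space by composing with the orthogonal projection onto $\mathcal H_j$. Then:

- $g_j$ is $3\epsilon$-Lipschitz;
- $g_j(tw)=|t|g_j(w)$;
- $g_j=g_{j+1}$ on $S_j$;
- $c_j:=g_j(e)$ satisfies $|c_j|\le\epsilon$.

Let $l_j,l_j'$ be the unprimed leg lengths of $z,z'$, and write
$$z_j-z_{j-1}=l_je,\qquad z_j'-z_{j-1}'=l_j'e+r_j.$$
Put $\mathcal E=\Lambda(z')-v$ and $\rho=\sum_j\|r_j\|$. We have
$$\|r_j\|^2=2l_j'\big(l_j'-\langle e,z_j'-z_{j-1}'\rangle\big).$$
By (1) and Cauchy–Schwarz,
$$\rho^2\le2\Lambda(z')\,\mathcal E.\tag{3}$$

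Set $s_j=\sum_{k>j}(l_k-l_k')$, so that $s_0=-\mathcal E$. Optimality of $z'$ and summation by parts give
$$\mathcal E\le\sum_j\big(g_j(l_je)-g_j(l_j'e+r_j)\big)\le3\epsilon\rho+s_0c_1+\sum_{j=1}^{J-1}s_j(c_{j+1}-c_j).$$

The vector $z_j'-z_j=s_je-\sum_{k>j}r_k$ lies in $S_j$. Hence $s_je$ is within distance $\rho$ of a point where $g_j$ and $g_{j+1}$ agree. It follows that
$$|s_j|\,|c_{j+1}-c_j|=|g_{j+1}(s_je)-g_j(s_je)|\le6\epsilon\rho.$$

Therefore $\mathcal E\le\epsilon\mathcal E+6J\epsilon\rho$, and so $\mathcal E\le12J\epsilon\rho$. Combining this with (3) gives $\mathcal E\le288J^2\epsilon^2\Lambda(z')$. Finally, direct comparison of the norms gives $\Lambda(z')\le\sqrt3\,v$. ∎

## 5. The estimators

Fix a cover and a constant $\tau\ge3+6\sigma^2/c_0$. Put
$$q=\lceil10\log N\rceil,\qquad h=\frac{4q}{c_0N}.$$
Write $|\beta|$ for the $L^2$-norm of a function and $X[\beta]=\int\beta X$.

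**Step 1: bins.** Use the bins $[kh,(k+1)h)$. For $j<J$, let $F_j$ be the space of step functions on the bins contained in $I_j$. Let $b$ be the uniform probability density on the $\lceil N^{-1/2}/h\rceil$ bins inside $W_J$ nearest to $u$. Put $F_J=\mathbb Rb$.

For $\beta\in F_j$ with bin values $\beta(k)$, set
$$Y_i^j[\beta]=h\sum_k\beta(k)\,\bar Y_{ik}^j.$$
Here $\bar Y_{ik}^j$ averages the first $q$ measurements of curve $i$ in bin $k$ if $j$ is even, and the next $q$ if $j$ is odd. A curve is *usable for $W_j$* if it has at least $2q$ measurements in every bin inside $W_j$.

**Step 2: local quadratic forms.** Split the training sample into halves. For $w=(\beta',\beta)\in F_{j-1}\oplus F_j$, define
$$\tilde Q_j(w)=\operatorname{ave}_i\big(Y_i^{j-1}[\beta']+Y_i^j[\beta]\big)^2+\frac{|\beta'|^2+|\beta|^2}{N}.$$
The average runs over usable curves in the second half. Define $\tilde Q_j^{(1)}$ in the same way from the first half.

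**Step 3: principal components.** For $j<J$, let $E_j\subset F_j$ be spanned by the eigenvectors of $\tilde Q_{j+1}^{(1)}|_{F_j}$, relative to $|\cdot|$, whose eigenvalues exceed $\tau/N$. Put $E_J=F_J$. Let $\hat P_j$ be the $\tilde Q_{j+1}$-orthogonal projection of $E_j\oplus E_{j+1}$ onto $E_j$.

**Step 4a: the sequential estimator.** Set $\hat\beta_J=b$ and $\hat\beta_j=\hat P_j\hat\beta_{j+1}$.

**Step 4b: the shortest-path estimator.** First make the forms agree on overlaps, in the spirit of Delaigle and Hall's Markov construction:
$$\hat Q_1=\tilde Q_1,\qquad\hat Q_{j+1}(w)=\tilde Q_{j+1}(w-\hat P_jw)+\hat Q_j(\hat P_jw).$$
Then let $(\hat\beta_j)$ solve the convex program
$$\hat V=\min_{\beta_j\in E_j,\ \beta_J=b}\hat\Lambda(\beta),\qquad\hat\Lambda(\beta)=\sum_{j=1}^J\hat Q_j\big((-\beta_{j-1},\beta_j)\big)^{1/2}.$$

**Step 5: prediction.** Apply $\hat\beta_0$ to the new curve's measurements, giving $Y_{\rm new}^0[\hat\beta_0]$. This defines $\hat X^\circ$ after Step 4a and $\hat X^*$ after Step 4b. If a required quantity is undefined or $|\hat\beta_0|>N$, predict $0$ and set $\hat V=\infty$.

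## 6. Proofs of the upper bounds

We may assume that $N$ exceeds a constant, since bounded $N$ is absorbed into $C$.

Put $\mu=(1+4\sigma^2/c_0)/N$ and
$$\mathcal K=H\oplus\bigoplus_{j=0}^JL^2[0,1].$$
For $\beta\in F_j$, let $\iota_j\beta\in\mathcal K$ have component $X[\beta]$ in $H$ and component $\sqrt\mu\,\beta$ in the $j$th copy of $L^2$. The population forms are
$$Q_j(w)=\|\iota_{j-1}\beta'+\iota_j\beta\|^2=\|X[\beta'+\beta]\|^2+\mu(|\beta'|^2+|\beta|^2).$$
The forms $Q_j$ and $Q_{j+1}$ agree on $F_j$. By (H1) and the definition of $b$,
$$\|X[b]-X(u)\|\le CN^{-1/2},\qquad\mu|b|^2\le CN^{-1/2}.\tag{4}$$

Let $\epsilon$ be the maximum over $j$ of $\sup|\tilde Q_j/Q_j-1|$ on $(E_{j-1}\oplus E_j)\setminus\{0\}$.

**Lemma 3.** There is an event $\mathcal G$, determined by the training data and the designs, such that $P(\mathcal G^c)\le CN^{-4}$ and
$$E[\epsilon^2\mathbf 1_{\mathcal G}]\le C\Big(\frac dn+\frac{\log^2N}N\Big).\tag{5}$$
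On $\mathcal G$ we have $\epsilon\le C/\sqrt{\log N}$, and
$$\operatorname{dist}(Z,\iota_jE_j)^2\le CA_j(Z)\qquad\text{for all }Z\in H(I_j),\ j<J.\tag{6}$$

*Proof.* **Design.** A bin inside a fragment receives a binomial number of points with mean at least $4q$. By Chernoff's bound, it receives fewer than $2q$ with probability at most $e^{-q/2}\le N^{-5}$.

A union bound and a second Chernoff bound show that, outside probability $CN^{-4}$, the new curve has enough points and each half-sample has at least $cn$ usable curves per window. Condition on such designs.

**Concentration.** For a usable curve,
$$Y_i^j[\beta]=X_i[\beta]+\Delta_i+\text{noise},\qquad\|\Delta_i\|\le Lh|\beta|.\tag{7}$$
Here $\Delta_i$ is linear in $X_i$. The noise has variance $(\sigma^2h/q)|\beta|^2=(\mu-1/N)|\beta|^2$ and squared $\psi_2$-norm at most $C|\beta|^2/N$. The noises for consecutive $j$ are independent.

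Consequently, the variable squared in $\tilde Q_j(w)$ has squared $\psi_2$-norm at most $CQ_j(w)$, and
$$|E\tilde Q_j(w)-Q_j(w)|\le Ch\sqrt N\,Q_j(w).$$

We use two standard facts (Vershynin, *High-Dimensional Probability*, Chapters 2 and 4).

- An average of $n'$ squares of independent variables with bounded $\psi_2$-norms is within $C(\sqrt{t/n'}+t/n')$ of its mean, with probability at least $1-2e^{-t}$.
- The unit sphere of a $k$-dimensional Euclidean space has a net of at most $9^k$ points on which every quadratic form attains at least half its maximal absolute value.

On any fixed $k$-dimensional subspace they give, with probability at least $1-2e^{-t}$,
$$\sup\Big|\frac{\tilde Q_j}{Q_j}-1\Big|\le C\Big(\sqrt{\frac{k+t}n}+\frac{k+t}n+h\sqrt N\Big).\tag{8}$$
Apply (8) to both halves, on the full spaces $F_{j-1}\oplus F_j$, with $k\le2/h$ and $t=1/h$. The right side is then at most $C/\sqrt{\log N}\le1/2$. These events, together with the design event, define $\mathcal G$.

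**Dimension.** On the first-half event, every nonzero $\beta\in E_j$ with $j<J$ satisfies
$$\|X[\beta]\|^2>\Big(\frac{2\tau}{3N}-\mu\Big)|\beta|^2\ge\frac{|\beta|^2}N.$$
The min–max principle gives $\dim E_j\le d$. Now condition on the first half, apply (8) to $E_{j-1}\oplus E_j$, and integrate the tail. Since this space has dimension at most $\min(2d,n)$, we obtain (5).

**Approximation.** Minimizing coordinate by coordinate shows that
$$A_j(Z)=\min_{\beta\in L^2(I_j)}\big\{\|Z-X[\beta]\|^2+|\beta|^2/N\big\}.$$
Take the minimizer $\beta$. Attach the two leftover end pieces of $I_j$ to their adjacent bins. Spread the integral of $\beta$ over each resulting cell uniformly on that cell's bin. This gives $\bar\beta\in F_j$ with
$$|\bar\beta|^2\le2|\beta|^2,\qquad\|X[\beta-\bar\beta]\|\le2Lh|\beta|.$$
Let $\beta^E$ be the $L^2$-projection of $\bar\beta$ onto $E_j$. By the definition of $E_j$,
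$$\|X[\bar\beta-\beta^E]\|^2\le2\tilde Q_{j+1}^{(1)}(\bar\beta-\beta^E)\le2\tau|\bar\beta|^2/N.$$
Since $h^2\le1/N$ and $\mu\le C/N$, we conclude that $\|Z-\iota_j\beta^E\|^2\le CA_j(Z)$. ∎

### From coefficients to predictions

Given the training data and designs, each predictor has second moment at most $CN^2$. So $\mathcal G^c$ contributes $O(N^{-2})$ to every risk, and we work on $\mathcal G$ from now on.

Write $\hat z_j=\iota_j\hat\beta_j$. For both estimators we will see that $\|\hat z_0\|\le C$, so the truncation in Step 5 is inactive. Applying (7) to the new curve gives, in conditional $L^2$-norm,
$$\|Z-\hat X\|\le\|Z-\hat z_0\|+Lh\sqrt N\,\|Z'-\hat z_0\|\qquad(Z,Z'\in H).\tag{9}$$
Here we used $\|Z'-\hat z_0\|\ge|\hat\beta_0|/\sqrt N$.

### Proof of Theorem 3(a)

Let $P_j$ be the orthogonal projection of $\mathcal K$ onto $\iota_jE_j$. Identify $E_j\oplus E_{j+1}$ with its image in $\mathcal K$. For $w$ in this space, put $y=\hat P_jw-P_jw$. In terms of the associated bilinear forms,
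$$(1-\epsilon)\|y\|^2\le\tilde Q_{j+1}(y,y)=(\tilde Q_{j+1}-Q_{j+1})(w-P_jw,\,y)\le\epsilon\|w\|\|y\|.$$
Thus $\|y\|\le2\epsilon\|w\|$. In particular, all $\|\hat z_j\|$ are bounded by a constant.

The difference $Z_{j+1}^\circ-Z_j^\circ$ lies in $H$ and is orthogonal to $H(I_j)$. It is therefore orthogonal to $\iota_jE_j$, so $P_jZ_{j+1}^\circ=P_jZ_j^\circ$. By (6),
$$\|\hat z_j-Z_j^\circ\|\le C\epsilon+\|P_j(\hat z_{j+1}-Z_{j+1}^\circ)\|+CA_j(Z_j^\circ)^{1/2}.$$

For $j=J-1$, the projection annihilates the $J$th copy of $L^2$. The middle term is then at most $CN^{-1/2}$ by (4). For smaller $j$, it is at most $\|\hat z_{j+1}-Z_{j+1}^\circ\|$. Iterating,
$$\|\hat z_0-Z_0^\circ\|^2\le C\Big(\epsilon^2+N^{-1}+\sum_{j<J}A_j(Z_j^\circ)\Big).$$
Now apply (9) with $Z=Z'=Z_0^\circ$, and then (5). ∎

### Proof of Theorem 3(b) and (c)

By construction, $\hat Q_{j+1}=\hat Q_j$ on $E_j$. We also have
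$$\tilde Q_{j+1}(w)=\tilde Q_{j+1}(w-\hat P_jw)+\tilde Q_{j+1}(\hat P_jw),$$
and $Q_j=Q_{j+1}$ on $E_j$. Induction on $j$ therefore gives
$$|\hat Q_j-Q_j|\le C\epsilon\,Q_j.\tag{10}$$

For a coefficient path $\beta$, let $\Lambda(\beta)$ be the length in $\mathcal K$ of the path
$$\iota_0\beta_0,\ \dots,\ \iota_{J-1}\beta_{J-1},\ X(u).$$
Put $\ell=\Lambda(\hat\beta)$. By (4) and (10), every path satisfies
$$|\hat\Lambda(\beta)-\Lambda(\beta)|\le C\epsilon\,(1+\Lambda(\beta))+CN^{-1/4}.\tag{11}$$
Comparison with the path $(0,\dots,0,b)$ shows that $\hat V$, $\ell$ and $\|\hat z_0\|$ are bounded by a constant.

**Reduction to the length.** The triangle inequality gives $\|X(u)-\hat z_0\|\le\ell$. This remains true when $\mathcal K$ is built from the least favourable kernel $\gamma^\dagger$, because no leg changes length. Pythagoras under $\gamma^\dagger$ yields
$$V_{\mathcal W}^2+\|Z_0^*-\hat z_0\|^2\le\ell^2.\tag{12}$$

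Use (9) with $Z'=Z_0^*$, taking first $Z=Z_0^*$ and then $Z=X(u)$. Conditionally,
$$\|\hat X^*-Z_0^*\|^2\le C(\ell-V_{\mathcal W}),\qquad\|X(u)-\hat X^*\|^2-V_{\mathcal W}^2\le C(\ell-V_{\mathcal W}+h^2N).\tag{13}$$
It remains to bound $\ell-V_{\mathcal W}$.

By (6), there are $\beta_j\in E_j$ for which $D_j=\iota_j\beta_j-Z_j^*$ satisfies $\|D_j\|^2\le CA_j(Z_j^*)$. Put $D_J=0$ and $A=\sum_{j<J}A_j(Z_j^*)$.

**The general case.** This comparison path has $\Lambda(\beta)\le V_{\mathcal W}+C\sqrt A\le C$. By (11),
$$\ell-V_{\mathcal W}\le C(\sqrt A+\epsilon+N^{-1/4}),\qquad|\hat V-\ell|\le C(\epsilon+N^{-1/4}).\tag{14}$$
Together with (5) and (13), this proves (b).

**The regular case.** Let $e_j$ be the unit direction of $Z_j^*-Z_{j-1}^*$. For $x\ne0$,
$$\|x+y\|\le\|x\|+\frac{\langle x,y\rangle}{\|x\|}+\frac{\|y\|^2}{2\|x\|}.$$
Applying this to each leg gives
$$\Lambda(\beta)\le V_{\mathcal W}+\sum_j\langle e_j,D_j-D_{j-1}\rangle+CA/\eta.$$
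The $H$-component of $D_j$ lies in $H(I_j)$. The middle sum is therefore a directional derivative of the length at its minimizer, and it vanishes. Hence
$$\min\Lambda\le V_{\mathcal W}+C_\eta A.$$

Now $\Lambda$ is the length function of the chain with spaces $E_{j-1}\oplus E_j$, terminal vector $b$, and forms $Q_1,\dots,Q_{J-1},Q_J^*$, where
$$Q_J^*\big((\beta',cb)\big)=\|X[\beta']+cX(u)\|^2+\mu|\beta'|^2\ \ge\ \eta^2c^2+\mu|\beta'|^2.$$
This lower bound and (4) imply $|Q_J-Q_J^*|\le C_\eta N^{-1/2}Q_J^*$.

By (10), this chain and the empirical chain differ by a relative error of at most $C_\eta(\epsilon+N^{-1/2})$. Lemma 2 gives
$$\ell\le\big(1+C_\eta(\epsilon^2+N^{-1})\big)(V_{\mathcal W}+C_\eta A).$$
Together with (5) and (13), this proves (c). ∎

### Proof of Theorem 2

Use the covers $\mathcal W_k$ from the proof of Theorem 1. They do not depend on $\gamma$. Let $C_k$, $\mathcal G_k$, $\ell_k$ and $\hat V_k$ be the corresponding constants, events and lengths.

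Choose $k_N\to\infty$ so slowly that the preceding large-$N$ arguments apply to all $k\le k_N$ and $\sum_{k\le k_N}C_k\le(\log N)^{1/4}$. Select the index $\hat k\le k_N$ with the smallest $\hat V_k$, and let $\hat X,\hat V$ be its shortest-path outputs.

On $\bigcap_{k\le k_N}\mathcal G_k$, (14) gives $\max_k|\hat V_k-\ell_k|=o(1)$. It also gives $\ell_k\le V_k+o(1)$ for each fixed $k$. These error terms are deterministic. Since $V_k\downarrow V$, we get $\ell_{\hat k}\le V+o(1)$.

The kernel $\gamma^\dagger\in\mathcal C$ belongs to every $\mathcal C_k$, so the argument for (12) gives
$$V^2+\|Z^*-\hat z_0\|^2\le\ell_{\hat k}^2.$$
Hence $\hat V\to V$ on this event, and (9) gives $\|\hat X-Z^*\|\to0$. The complement has probability at most $N^{-4}(\log N)^{1/4}$ and contributes $o(1)$ to the risk.

Under any Gaussian completion, $X(u)-Z^*$ is centred normal with variance at most $V^2$. This proves the coverage claim. Under $\gamma^\dagger$ it is $N(0,V^2)$ and independent of $X|_O$ and the data. An interval of half-length $r$ then has conditional coverage at most $2\Phi(r/V)-1$, which proves optimality of the length. ∎

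## 7. The sharp rate

### Upper bounds in Theorem 4 and Corollary 5

Under $(S_a)$,
$$A_j(Z_j)\le D\sum_k\min(Dk^{-a},N^{-1})\le CN^{-(a-1)/a},\qquad d\le CN^{1/a}.$$
Thus $\delta\le CN^{-(a-1)/a}$, and Theorem 3 applies. On $\mathcal P^\circ$, equation (2) gives $Z_0^\circ=\mathcal LX(u)$.

In Corollary 5, equation (2) gives $z_{jk}=\sqrt{\lambda_{jk}}\,\tilde\phi_k^{I_j}(u)$, where $\tilde\phi_k^{I_j}$ are KL's extrapolated eigenfunctions. Their A7 bounds these uniformly, and their A6 gives $\lambda_{jk}=O(k^{-a})$. So $(S_a)$ holds.

### Lower bounds in Theorem 4

**Construction.** By symmetry, let $u$ lie to the right of $O$. Let $|O|$ denote the length of $O$, and put
$$\lambda_k=k^{-a},\qquad\phi_k(t)=\sqrt{2/|O|}\,\cos\frac{k\pi(t-\min O)}{|O|},\qquad r=\lceil N^{1/a}\rceil.$$
Let $\zeta,\xi_1,\xi_2,\dots$ be independent standard normals. For signs $\theta=(\theta_k)_{r<k\le2r}$, define
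$$Z_\theta=\xi_1+\sum_{r<k\le2r}\theta_k\sqrt{\lambda_k}\,\xi_k.$$
Choose a smooth $\psi$ equal to $0$ on $[0,\max O]$ and to $1$ on $[\min I_1,1]$. Set
$$X(t)=(1-\psi(t))\sum_{k\ge1}\sqrt{\lambda_k}\,\xi_k\phi_k(t)+\psi(t)Z_\theta+g(t)\zeta.$$
We use two choices of the smooth function $g$, which we take to coincide when $J=1$.

- **For $\mathcal P^\circ$:** take $g=\psi/J$. Under every completion the curve is constant on $[\min I_1,1]$. The reconstruction is therefore identified and equals $Z_\theta$.
- **For $\mathcal P^*$:** take $g=\psi/J$ on $[0,\max W_1]$ and $g=j/J$ on $I_j$. The path $Z_j=Z_\theta+(j/J)\zeta$ has length $1=\operatorname{dist}(X(u),H(O))$, so it is shortest and $V=1$. Since $\|Z_\theta\|\ge1$, it is $1/(\sqrt2J)$-regular. Also
$$E(X(u)-\hat X)^2-V^2=E(\hat X-Z_\theta)^2.$$

Because $a>3$, (H1) holds uniformly. On $O$ the eigenvalues are $k^{-a}$, and the squared coordinates of $Z_\theta$ are at most $\lambda_k$. On the other overlaps the process is constant in $t$. Thus $(S_a)$ holds for both families. They also satisfy KL's eigenvalue-gap and eigenfunction conditions on $O$.

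It remains to bound $\max_\theta E(\hat X-Z_\theta)^2$ from below.

**Case $n\le m$.** The law of the new curve's data does not depend on $\theta$. Hence
$$\hat\theta_k=\lambda_k^{-1/2}E[\hat X\xi_k\mid\text{training data}]$$
is a statistic. Bessel's inequality gives
$$E(\hat X-Z_\theta)^2\ge\lambda_{2r}\sum_{r<k\le2r}E(\hat\theta_k-\theta_k)^2.$$

In the first family, each training curve is a fixed function of $((\xi_k)_k,\,Z_\theta+\zeta/J)$. In the second family, the same holds for fragments inside $[0,\max W_1]$. Since the design is serrated, all its other fragments are functions of $(Z_\theta,\zeta)$, whose law does not depend on $\theta$.

Flipping one sign therefore changes the law of the training sample by Kullback–Leibler divergence at most $2J^2n\lambda_k\le2J^2$.

Assouad's lemma (Tsybakov 2009, Theorem 2.12) states that if neighbouring vertices of an $r$-dimensional cube have divergence at most $K$, then the maximal expected Hamming loss is at least $re^{-K}/4$. Applying it to the signs of $\hat\theta_k$ gives
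$$\max_\theta E(\hat X-Z_\theta)^2\ge c\,r\lambda_{2r}\ge c'N^{-(a-1)/a}.$$

**Case $m<n$.** Reveal $\theta$ to the statistician. We use the Jensen argument for Gaussian learning curves (Opper and Vivarelli 1999).

Let $z$ be the coordinate vector of $Z_\theta$, let $x_t=(\sqrt{\lambda_k}\phi_k(t))_k$, and let $\bar f$ bound the design density. Given the design points, the posterior variance of $Z_\theta$ is
$$\Big\langle z,\Big(I+\sigma^{-2}\sum_{l\le m}x_{U_l}\otimes x_{U_l}\Big)^{-1}z\Big\rangle=\sup_{w\in\ell^2}\Big\{2\langle w,z\rangle-\|w\|^2-\sigma^{-2}\sum_{l\le m}\langle w,x_{U_l}\rangle^2\Big\}.$$
The expectation of a supremum is at least the supremum of the expectations, and $E\langle w,x_{U_l}\rangle^2\le\bar f\sum_k\lambda_kw_k^2$. Every predictor therefore satisfies
$$E(\hat X-Z_\theta)^2\ge\sum_k\frac{z_k^2}{1+m\bar f\lambda_k/\sigma^2}.$$
For $r<k\le2r$ we have $z_k^2=\lambda_k$ and $m\lambda_k\le1$. The sum is thus at least $c\,r\lambda_{2r}\ge c'N^{-(a-1)/a}$. ∎

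## 8. Scope

The statistical results assume independent, centred, sub-Gaussian curves. KL also allow weak dependence, an unknown mean and finite fourth moments, and those extensions are not proved here. On the other hand, the present results need no eigenvalue gaps, second derivatives, smooth design densities or complete curves.

Theorems 1 and 2 cover every design in Section 2, including fragments that fill a continuous band around the diagonal. The rates are for a fixed cover. For unidentified problems whose shortest path is not regular, Theorem 3(b) gives a rate that I do not claim is sharp.
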